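\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sobolev homeomorphic extensions in all dimensions]{Sobolev homeomorphic extensions\\ from $n-1$ to $n$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, 30C65}
\keywords{Sobolev homeomorphisms, Sobolev extensions, homotopy groups of spheres}

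\begin{abstract}
Hencl, Koski and Onninen proved that a $W^{1,p}$-homeomorphism of the $2$-sphere extends to a $W^{1,q}$-homeomorphism of the ball for $q<\frac32p$. We treat this problem in every dimension $n$. For $p>n-1$ we obtain the optimal exponent $q=\frac{np}{n-1}$, endpoint included. For non-integer $p\in(1,n-1)$ we obtain every $q<\frac{np}{n-1}$ that lies below the next integer. The integer restriction cannot be dropped: for each $n\ge5$ there is a homeomorphism of the sphere which lies in $W^{1,p}$ for all $p<n-3$ and has no homeomorphic extension in $W^{1,q}$ for any $q>n-3$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge3$, let $\B$ be the open unit ball of $\R^n$, and let $\Sp$ be its boundary. A homeomorphism $\varphi\colon\Sp\to\Sp$ of class $W^{1,p}$, $p>1$, has two obvious extensions. The radial one is a homeomorphism, but it keeps the exponent $p$. The harmonic one has the larger exponent $\frac{np}{n-1}$, but it need not be injective~\cite{La}. We ask whether both properties can be had at once.

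\medskip
\noindent{\bf Question.} {\it For which $q>p$ does every homeomorphism $\varphi\colon\Sp\to\Sp$ in $W^{1,p}(\Sp,\R^n)$ extend to a homeomorphism $h\colon\overline\B\to\overline\B$ in $W^{1,q}(\B,\R^n)$?}
\medskip

The corresponding planar theory is well developed, see \cite{KO,KOX}. For $n=3$, Hencl, Koski and Onninen \cite{HKO} obtained every $q<\frac32p$ for all $p\ge1$, and asked about $q=\frac32p$. They rebuild $\varphi$ on horizontal slices from shortest curves in Jordan domains, a tool that requires a two-dimensional boundary. Our first result holds in all dimensions and includes the endpoint.

\begin{theorem}\label{thm:super}
Let $p>n-1$ and $q=\frac{np}{n-1}$. Every homeomorphism $\varphi\colon\Sp\to\Sp$ in $W^{1,p}(\Sp,\R^n)$ extends to a homeomorphism $h\colon\overline\B\to\overline\B$ in $W^{1,q}(\B,\R^n)$, with
\[\|Dh\|_{L^q(\B)}\le C(n,p)\,\|D\varphi\|_{L^p(\Sp)}.\]
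\end{theorem}

No larger $q$ is possible, see Example~\ref{ex:sharp}. For $n=3$ the theorem answers the endpoint question of \cite{HKO} when $p>2$. For smaller exponents we have the following.

\begin{theorem}\label{thm:sub}
Let $p\in(1,n-1)$ be a non-integer and let
\[1\le q<\min\Big\{\frac{np}{n-1},\,\lceil p\rceil\Big\}.\]
Every homeomorphism $\varphi\colon\Sp\to\Sp$ in $W^{1,p}(\Sp,\R^n)$ extends to a homeomorphism $h\colon\overline\B\to\overline\B$ in $W^{1,q}(\B,\R^n)$.
\end{theorem}

The bound $\lceil p\rceil$ has no counterpart in \cite{HKO}. In higher dimensions it reflects a topological obstruction.

\begin{theorem}\label{thm:counter}
Let $2\le k\le n-3$ and suppose that $\pi_k(S^{n-1-k})\ne0$. Then some homeomorphism $\varphi\colon\Sp\to\Sp$ belongs to $W^{1,p}(\Sp,\R^n)$ for all $p<k$, but has no homeomorphic extension in $W^{1,q}(\B,\R^n)$ for any $q>k$.
\end{theorem}

Since $\pi_k(S^2)\ne0$ for all $k\ge2$ \cite{IMW}, we may take $k=n-3$ whenever $n\ge5$. We may also take $k=\lfloor n/2\rfloor$, by the degree or a suspended Hopf map. For such $k$ and for $\frac{n-1}nk<p<k$, every $q<k$ is attainable and no $q>k$ is, although $\frac{np}{n-1}>k$. Thus the direct generalization of the theorem in \cite{HKO} is false in every dimension $n\ge5$. We do not decide whether the integers $n-2$ and $n-1$ can be crossed when $n\ge4$, and we say nothing about integers $p\le n-1$. For $n=3$ and $p\le2$, the result of \cite{HKO} is not contained in ours.

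In nonlinear elasticity, such extensions show that a class of injective deformations with prescribed boundary values is nonempty. In geometric function theory the model is the Beurling--Ahlfors theorem, whose $n$-dimensional form is due to Tukia and V\"ais\"al\"a \cite{TV}. Their proof rests on the compactness of quasiconformal maps, which Sobolev homeomorphisms lack. Theorem~\ref{thm:super} gives a version of the $L^1$ Beurling--Ahlfors theorem of \cite{HKO} in all dimensions. Recall that the inner distortion of $f$ is $K_I=|\operatorname{adj}Df|^n/J_f^{n-1}$.

\begin{corollary}\label{cor}
Let $\psi\colon\Sp\to\Sp$ be an orientation-preserving homeomorphism. Suppose that $\psi^{-1}$ lies in $W^{1,p}$ for some $p>n-1$ and has nonzero Jacobian almost everywhere. Then $\psi$ extends to a homeomorphism of $\overline\B$ of finite distortion with $K_I\in L^1(\B)$.
\end{corollary}

We never approximate $\varphi$ by simpler homeomorphisms. Our $h$ is the radial extension, precomposed with a homeomorphism of $\overline\B$ that fixes $\Sp$. This change of variables dilutes the large values of $|D\varphi|$. A set of small measure turns out to be thin in some direction on most of its mass. It can therefore be folded so that it expands in all directions.

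Several ideas are borrowed. Thin directions go back to the work on null sets and singular measures in \cite{ACP,AM,DR}, see also \cite{DM}. Lemma~\ref{lem:field} dualizes a weak type inequality in the manner of Uy \cite{Uy}, and such an inequality is also central in \cite{DR}. Fischer and Kneuss \cite{FK} expanded planar superlevel sets iteratively, in area rather than in every direction. See \cite{Ga} for a related recent result in all dimensions. We use Nash--Kuiper corrugations \cite{Ku}, random dyadic lattices \cite{NTV}, and the Federer--Fleming projection as it is used for Sobolev maps in \cite{Wh}. The maps in Theorem~\ref{thm:counter} are variants of the barbell maps of Budney and Gabai \cite{BG}. Linking was used to study Sobolev homeomorphisms in \cite{HM}.

We write $m=n-1$. Norms of matrices are operator norms, $\ell(R)$ is the side length of a cube $R$, and $C$ denotes constants depending only on the dimensions and exponents.

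\section{Examples, proof of Theorem~\ref{thm:counter}}
In this section the boundary maps are the identity outside a bounded set. A M\"obius transformation lets us replace $\overline\B$ by $\R^n_+=\R^m\times[0,\infty)$.

\begin{example}\label{ex:sharp}
This is the example of \cite{HKO}, in dimension $n$. Let $p\ge m$ and $q>np/m$, and choose $1-\frac mp<\beta<1-\frac nq$. Put $\varphi(x)=|x|^{\beta-1}x$ for $|x|\le1$ and $\varphi(x)=x$ otherwise. This homeomorphism is in $W^{1,p}_{\rm loc}$ but is not H\"older continuous with exponent $1-\frac nq$. By Morrey's inequality it has no continuous extension in $W^{1,q}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $l=m-k$ and write points of $\R^m$ as $(u,z)\in\R^{k-1}\times\R^{l+1}$. Let $e$ be the first basis vector of $\R^{l+1}$, $Q_0=[-\frac12,\frac12]^{l+1}$ and $Q_1=Q_0+e$.

\smallskip\noindent\emph{Step 1. A twist with thin support.}
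Choose a smooth map
\[\gamma\colon\R^{k-1}\times[0,1]\to\operatorname{int}(Q_0\cup Q_1)\setminus\{0\}\]
that equals $e$ outside a compact subset of $(-1,1)^{k-1}\times(0,1)$ and represents a nonzero element of $\pi_k(\R^{l+1}\setminus\{0\})$. Let $\chi$ be a bump function with very small support, equal to $1$ near $0$. Let $\beta_t$ be the flow of the field $\big(0,\chi(z-\gamma(u,t))\,\partial_t\gamma(u,t)\big)$. It is supported in $[-1,1]^{k-1}\times(Q_0\cup Q_1)$. For some $r_0\in(0,\frac12)$ it fixes the points with $z\in r_0Q_0$, and
\[\beta_t(u,z)=(u,z+\gamma(u,t)-e)\quad\text{for }z\in e+r_0Q_0 .\]
In particular $\beta_1$ fixes the latter points too.

For $0<\delta\le\frac12$ let $\zeta_\delta$ be the following homeomorphism of $\R^{l+1}$. It is the identity outside $Q_0\cup Q_1$. In each $Q_i$ it is radial about the center and takes the concentric cube of side $r_0$ onto that of side $1-\delta$, linearly in the radius on both pieces. Put
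\[T(u,z)=(\delta u,\zeta_\delta(z)),\qquad\beta^\delta_t=T\circ\beta_t\circ T^{-1},\qquad\beta^\delta=\beta^\delta_1 .\]
Where $\beta_1\ne\id$ we have $|DT|\le C$ and $|(DT)^{-1}|\le C/\delta$. So $\beta^\delta$ and its inverse have derivative at most $C/\delta$ and are the identity outside a set of measure $C\delta^k$. Therefore
\begin{equation}\label{eq:thin}
\|D(\beta^\delta)^{-1}-I\|_{L^p}\to0\quad\text{as }\delta\to0,\text{ for every }p<k.
\end{equation}

\noindent\emph{Step 2. The obstruction.}
Consider the flat $k$-dimensional boxes
\[\Delta_1=[-2,2]^{k-1}\times[e,3e],\qquad\Delta_2=[-9,9]^{k-1}\times[-9e,0].\]
Their translates by vectors of length less than $\frac1{10}$ will be called admissible. The map $\beta^\delta$ fixes the relative boundary of every admissible translate. Let
\[Y=[-5,5]^{k-1}\times\big([-5,5]^{l+1}\setminus\operatorname{int}\tfrac12Q_0\big).\]
If $\Delta_1'$ is an admissible translate of $\Delta_1$, then $\Delta_1'$ and $\beta^\delta(\Delta_1')$ together form a $k$-sphere in $Y$. We claim that it is essential in $Y$. By continuity we may assume $\Delta_1'=\Delta_1$. The $z$-coordinate of $\beta^\delta_t(x)$ maps $\Delta_1\times[0,1]$ into $\R^{l+1}\setminus\{0\}$. It sends all faces of this box into the segment $[e,3e]$, except for the faces $z=e$ and $t=1$. On the first it equals $\zeta_\delta(\gamma(u/\delta,t))$ and represents a nonzero class. Hence it does so on the second, which proves the claim.

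The \emph{cap} of height $\tau$ over a $k$-dimensional box $\Delta\subset\R^m$ is the disk $(\partial\Delta\times[0,\tau])\cup(\Delta\times\{\tau\})$. A homeomorphism of $\R^n_+$ takes it to the hemisphere $\{|x'|^2+t^2=1,\ x''=0\}$, where $(x',x'')\in\R^k\times\R^l$. The map $(|x'|^2+t^2-1,x'')$ sends the complement of the hemisphere to $\R^{l+1}\setminus\{0\}$, with degree $\pm1$ on a meridian of its boundary in $\R^m$. Consequently:
\begin{itemize}
\item[$(*)$] if a subset of $\R^m\setminus\partial\Delta$ deformation retracts onto a meridian of $\partial\Delta$, then its $\pi_k$ injects into $\pi_k$ of the complement of the cap.
\end{itemize}
The set $Y$ has this property for every admissible translate of $\Delta_2$.

\smallskip\noindent\emph{Step 3. Many copies.}
Let $0<r\ll\rho$. Place copies of $\beta^\delta$, scaled by $r$, at the points of $20r\mathbb Z^m$ in a ball of radius $\rho$, and call the resulting map $b$. Let $\xi\colon\R\to[0,1]$ be smooth and $20$-periodic, equal to $1$ on $[-10,\frac14]$ and to $0$ on $[\frac34,4]$. Define
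\[\Theta(u,z)=\big(u+\rho\,\xi(z\cdot e/r)(1,0,\dots,0),\,z\big),\qquad\varphi=\Theta\circ b^{-1}\circ\Theta^{-1}.\]
The shear $\Theta$ fixes the admissible translates of each copy of $\Delta_1$, and translates those of each copy of $\Delta_2$ by the distance $\rho$. The map $\varphi$ is supported in a ball of radius $C\rho$.

Let $h$ be a homeomorphism of $\R^n_+$ that agrees with $\varphi$ on this ball. Fix one copy. Let $\Delta_1',\Delta_2'$ be the $\Theta$-images of admissible translates, and let $D_1,D_2$ be caps over them with heights in $(r,2r)$. We claim that
\begin{equation}\label{eq:caps}
\max_i\diam h(D_i)\ge\rho/4 .
\end{equation}
Suppose not. Since $h$ fixes $\partial\Delta_i'$, the convex hull of $h(D_1)\cup\Delta_1'$ misses $h(D_2)$. So $h(D_1)$ is homotopic to $\Delta_1'$, relative to the boundary, in the complement of $h(D_2)$. Applying $h^{-1}$, we find that $D_1$ is homotopic to $\varphi^{-1}(\Delta_1')$ in the complement of $D_2$. It is also homotopic to $\Delta_1'$ there. Thus the sphere formed by $\Delta_1'$ and $\varphi^{-1}(\Delta_1')$ is inessential in the complement of $D_2$. This contradicts Step~2 and $(*)$, applied to the $\Theta$-image of the copy of $Y$.

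\smallskip\noindent\emph{Step 4. The energy.}
Suppose that $h\in W^{1,q}$ on bounded sets, with $q>k$. Let $P_i$ be the product of the union of all possible boxes $\Delta_i'$ with $(0,2r)$. By Fubini's theorem and Morrey's inequality in dimension $k$, the caps can be chosen so that
\[(\diam h(D_i))^q\le Cr^{q-k}\int_{D_i}|Dh|^q\le Cr^{q-n}\int_{P_i}|Dh|^q .\]
The sets $P_i$ are disjoint for different copies, and there are about $(\rho/r)^m$ copies. By \eqref{eq:caps}, the $q$-energy of $h$ on their union is at least $C^{-1}\rho^{q+m}r^{1-q}$.

Finally, carry out the construction in a bounded sequence of disjoint balls, with parameters $\rho_i\to0$, $r_i$ and $\delta_i$. Choose $r_i$ so that $\rho_i^{k+1+m}r_i^{1-k}\to\infty$. Then use \eqref{eq:thin} to choose $\delta_i$ so that the $i$-th map satisfies $\|D\varphi-I\|_{L^{k-1/i}}\le2^{-i}$. The resulting homeomorphism is locally in $W^{1,p}$ for all $p<k$. A homeomorphic extension has infinite $q$-energy on a bounded set for each $q\in(k,k+1]$, and hence for each $q>k$.
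\end{proof}

\section{Decomposition of the domain}
In this section we work in $\R^d$, $d\ge1$. A \emph{distribution on $E$} means an absolutely continuous probability measure carried by a measurable set $E$ with $0<|E|<\infty$. We show that any distribution on $E$ can be divided among cubes, in each of which it is thin in one direction.

\begin{lemma}\label{lem:field}
If $0<|E|<\infty$, there is a Lipschitz field $v\colon\R^d\to\R^d$ with $\dv v=1$ a.e.\ in $E$, $|Dv|\le C$ and $|v|\le C|E|^{1/d}$.
\end{lemma}
\begin{proof}
By scaling, assume $|E|=\frac12$. Consider the pairs $(M,N)$ of an $L^1$ matrix field and an $L^1$ vector field such that $\dv M+N=\nabla\psi$ for some $\psi\in L^1$ vanishing outside $E$. We claim that
\begin{equation}\label{eq:dual}
\Big|\int\psi\Big|\le C(\|M\|_1+\|N\|_1).
\end{equation}
Let $K$ be the gradient of the fundamental solution of the Laplacian, multiplied by a smooth cutoff that equals $1$ near $0$ and is supported in the unit ball. Then $\dv K=\delta_0-\phi$, where $\phi$ is smooth, supported in the unit ball, and has integral $1$. Hence
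\[\psi-\phi*\psi=\sum_{i,j}\partial_jK_i*M_{ij}+\sum_iK_i*N_i .\]
The operators on the right are of weak type $(1,1)$ by the Calder\'on--Zygmund theorem. (Mollify first to apply this to the distributional identity.) For a unit lattice cube $Q$ put $a_Q=\int_{3Q}(|M|+|N|)$. Since $|Q\setminus E|\ge\frac12$, some point of $Q\setminus E$ satisfies $|\phi*\psi|\le Ca_Q$. Also $\nabla(\phi*\psi)=\phi*(\dv M+N)$ is bounded by $Ca_Q$ in $Q$. Thus $|\phi*\psi|\le Ca_Q$ throughout $Q$, and summing over $Q$ gives \eqref{eq:dual}.

By the Hahn--Banach theorem there are fields $G$ and $v$, bounded by $C$, with $\int(G:M-v\cdot N)=\int\psi$ for all such pairs. Taking $M\in C_c^\infty$ and $N=-\dv M$ gives $G=Dv$. Taking $M=\psi I$ and $N=0$ gives $\dv v=1$ a.e.\ in $E$.
\end{proof}

Let $O$ be an open set of finite measure and $r_O=\dist(\cdot,\R^d\setminus O)$. Fix $\varepsilon\le\frac14$ and a translate of the system of half-open dyadic cubes. Let $\W(O)$ consist of the maximal cubes $R$ with $\diam R\le\varepsilon\inf_Rr_O$. They partition $O$, and
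\begin{equation}\label{eq:whitney}
\tfrac13\varepsilon\,r_O(x)\le\diam R\le\varepsilon\,r_O(x)\quad\text{for }x\in R\in\W(O).
\end{equation}
If $O'\subset O$, each cube of $\W(O')$ lies in a cube of $\W(O)$. Write
\[R^\theta=\{x\in R:\dist(x,\partial R)>\theta\ell(R)\}.\]
By \eqref{eq:whitney}, only two side lengths are possible for the cube containing a given point, whatever the translation. So if the translation is chosen uniformly at random in a large dyadic cube, then for every probability measure $\nu$,
\begin{equation}\label{eq:layers}
\mathbb E\sum_{R\in\W(O)}\nu(R\setminus R^\theta)\le C\theta .
\end{equation}

For $0<\tau<1$ let $O^\tau\supset O$ be the union of the open balls $B$ with $|B\cap O|>\tau|B|$. Then $|O^\tau|\le3^d|O|/\tau$, and $O^\tau$ lies within distance $C(|O|/\tau)^{1/d}$ of $O$. If $x\in R\in\W(O^\tau)$, the ball $B(x,2r_{O^\tau}(x))$ is not contained in $O^\tau$, so $O$ has density at most $\tau$ in it. Therefore
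\begin{equation}\label{eq:sparse}
|O\cap R|\le C\tau\varepsilon^{-d}|R|,\qquad r_O(x)\le2\tau^{1/d}r_{O^\tau}(x).
\end{equation}
By an \emph{open hull} of $E$ we mean an open set containing $E$, of measure at most $2|E|$, and lying within distance $|E|^{1/d}$ of $E$.

\begin{proposition}\label{prop:thin}
There is $C_1=C_1(d)$ with the following property. For each $\eta>0$ there is $\theta>0$, and then for each $\zeta>0$ there is $L$, such that for every distribution $\nu$ on a set $E$ we can find:
\begin{enumerate}[\upshape(1)]
\item disjoint cubes $R$ whose union has measure at most $L|E|$ and lies within distance $L|E|^{1/d}$ of $E$;
\item unit vectors $e_R$, and $C_1$-Lipschitz functions $f_R$ vanishing outside $R$, with $|f_R|\le\zeta\ell(R)$;
\end{enumerate}
such that
\[\nu\Big(\R^d\setminus\bigcup_RR^\theta\Big)\le\eta,\qquad\sum_R\int_R|\nabla f_R-e_R|\,d\nu\le\eta .\]
\end{proposition}
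\begin{proof}
Let $\eta_1$ be small compared with $\eta$ and with $1$. Put $K=\lceil\eta_1^{-2}\rceil$ and $\varepsilon=\eta_1^4$. Split the unit sphere into $P$ sets of diameter at most $\eta_1$, called \emph{colors}. Choose $I$ with $P(1-\eta_1)^I\le\eta_1$, and put $J=P(IK+1)$ and $\theta=(\eta_1/J)^2$. The number $\tau$ will be small in terms of all these parameters and $\zeta$.

Let $O_J$ be an open hull of $E$, let $O_j=(O_{j+1})^\tau$ for $j=J-1,\dots,0$, and write $r_j=r_{O_j}$. The cubes of $\W(O_j)$ form \emph{generation} $j$. By \eqref{eq:whitney} and \eqref{eq:sparse}, the side length drops by a factor of at least $\tau^{-1/d}/6$ from one generation to the next. By \eqref{eq:layers} we can fix the lattice so that $\sum\nu(Q\setminus Q^\theta)\le CJ\theta$, the sum being over all generations. Call a cube $Q$ of generation $j<J$ \emph{good} if $\nu(Q)>0$ and $\nu(Q\setminus Q^\theta)\le\sqrt\theta\,\nu(Q)$. The remaining cubes of these generations have total mass at most $CJ\sqrt\theta=C\eta_1$.

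\smallskip\noindent\emph{Step 1. One function for each good cube.}
Let $Q$ be good, of generation $j$ and side $\ell$. For small $\tau$, \eqref{eq:sparse} gives $|O_{j+1}\cap Q|\le(\theta\ell)^d$ and $r_{j+1}\le\theta\ell/8$ on $Q$. Take $v$ from Lemma~\ref{lem:field} for the set $O_{j+1}\cap Q$. Multiply it by a cutoff that equals $1$ on $Q^{\theta/2}$, vanishes off $Q^{\theta/4}$, and has gradient at most $C/(\theta\ell)$. As $|v|\le C\theta\ell$, the product $z$ is $C$-Lipschitz. With a standard mollifier $\phi$, put
\[\tilde z(x)=\int z\big(x+\sqrt\varepsilon\,r_{j+1}(x)y\big)\phi(y)\,dy\quad\text{for }x\in Q,\]
and $\tilde z=0$ elsewhere. Then $\tilde z$ is $C$-Lipschitz. Almost everywhere in $O_{j+1}\cap Q$, the matrix $D\tilde z(x)$ differs by $O(\sqrt\varepsilon)$ from the $\phi$-average of $Dz$ over $B(x,\sqrt\varepsilon\,r_{j+1}(x))$. This average has trace $1$ if $x\in Q^\theta$. By \eqref{eq:whitney} it oscillates by $O(\sqrt\varepsilon)$ on each cube of generation $j+1$.

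Since $Q$ is good and $\nu$ is carried by $O_{j+1}$, the $\nu$-mean of $\dv\tilde z$ over $Q$ is at least $\frac12$. So the gradient of some component of $\tilde z$ has $\nu$-mean of length at least $\frac1{2d}$. Normalizing this component, we obtain a $C_1$-Lipschitz function $u_Q$, vanishing outside $Q$, such that:
\begin{itemize}
\item the $\nu$-mean of $\nabla u_Q$ over $Q$ is a unit vector $e_Q'$;
\item $\nabla u_Q$ has essential oscillation at most $C\sqrt\varepsilon$ on each cube of generation $j+1$ in $Q$.
\end{itemize}
Give $Q$ the color of $e_Q'$. Other cubes have no color.

\smallskip\noindent\emph{Step 2. A color that repeats.}
Call a cube $R$ \emph{rich} if, for some color, the points of $R$ lying in at least $K$ cubes of that color strictly inside $R$ have mass at least $(1-\eta_1)\nu(R)$. The cubes in the statement will be the maximal rich cubes. They lie in $O_0$, which gives (1).

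Fix a color. Let $S_i$ be the union of the cubes of this color that have exactly $iK$ ancestors of this color and are not contained in any rich cube. Each cube forming $S_{i+1}$ lies in a cube $R$ forming $S_i$, and its points lie in at least $K$ cubes of the color strictly inside $R$. As $R$ is not rich, $\nu(S_{i+1})\le(1-\eta_1)\nu(S_i)$. A point whose cubes in generations $0,\dots,J-1$ are all good meets some color at least $IK+1$ times. So it lies in a rich cube or in the set $S_I$ of that color. The mass outside the rich cubes is therefore at most $P(1-\eta_1)^I+C\eta_1\le C\eta_1$. Removing the layers $R\setminus R^\theta$ costs at most $CJ\theta\le C\eta_1$ more.

\smallskip\noindent\emph{Step 3. Averaging.}
Let $R$ be a maximal rich cube, and let $e_R$ be a vector of a color for which it is rich. Among the cubes of this color strictly inside $R$, let $\mathcal G_i$ consist of those with exactly $i-1$ ancestors of the same kind. Put
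\[f_R=\frac1K\sum_{i=1}^K\sum_{Q\in\mathcal G_i}u_Q,\qquad\xi_i=\sum_{Q\in\mathcal G_i}(\nabla u_Q-e_Q')\mathbf 1_Q .\]
Then $f_R$ is $C_1$-Lipschitz, and $|f_R|\le C\tau^{1/d}\ell(R)\le\zeta\ell(R)$. Let $i<i'$. On each cube of $\mathcal G_{i'}$, the field $\xi_{i'}$ has $\nu$-mean zero and $\xi_i$ oscillates by at most $C\sqrt\varepsilon$. Hence
\[\int_R\Big|\frac1K\sum_{i=1}^K\xi_i\Big|^2d\nu\le C\Big(\frac1K+\sqrt\varepsilon\Big)\nu(R)\le C\eta_1^2\,\nu(R).\]
On the union of $\mathcal G_K$, which has mass at least $(1-\eta_1)\nu(R)$, the field $\nabla f_R-e_R$ differs from $\frac1K\sum\xi_i$ by at most $\eta_1$. Thus $\int_R|\nabla f_R-e_R|\,d\nu\le C\eta_1\nu(R)$.
\end{proof}

\section{The basic deformations}\label{sec:moves}
Let $\X$ be $\R^d$, the round sphere $S^d$ or the hyperbolic space $\mathbb H^d$. Throughout the section
\begin{equation}\label{eq:range}
1\le k\le d,\qquad k<q,\qquad\text{and}\quad q<k+1\ \text{ if }k<d .
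\end{equation}

\begin{definition}
Let $E\subset\X$ with $0<|E|<\infty$. An \emph{$L$-move for $E$} is the final map $F=F_1$ of a family $(F_t)_{0\le t\le1}$ of $L$-bi-Lipschitz homeomorphisms of $\X$ such that:
\begin{enumerate}[(1)]
\item $F_0=\id$, and each path $t\mapsto F_t(x)$ has speed at most $L|E|^{1/d}$;
\item all $F_t$ are the identity outside an open set, called the \emph{support}, which has measure at most $L|E|$ and lies within distance $L|E|^{1/d}$ of $E$.
\end{enumerate}
\end{definition}

An $L$-move for $E$ followed by an $L$-move for the image of $E$ is an $L'$-move for $E$, with $L'=L'(L,d)$. Moves for disjoint subsets of $E$ with disjoint supports can be glued into a move for $E$.

Split $\R^d=V\times V^\perp$ with $\dim V=k$. Let $P$ be the projection onto $V$, and let $|Y|_V$ be the norm of the restriction of a matrix $Y$ to $V$.

\begin{lemma}\label{lem:fold}
There is $\alpha=\alpha(d,q)>1$ with the following property. For each $\eta>0$ there is $L$ such that for every distribution $\nu$ on $E\subset\R^d$ there is an $L$-move $F$ for $E$, with $|DF-I|\le\frac14$, which outside a set of $\nu$-measure $\eta$ satisfies
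\[J_F\le(1+\eta)\alpha^k,\qquad J_F\,|P(DF)^{-1}|_V^q\le(1+\eta)\alpha^{k-q},\]
and also $|DF|\le(1+\eta)\alpha$ if $k=d$.
\end{lemma}
\begin{proof}
Let $s>0$ be a small constant and $\alpha=\sqrt{1+s^2}$, so that $1-s\le\alpha^{k-q}$. Apply Proposition~\ref{prop:thin} with a small number $\eta_2<s$ in place of $\eta$. The parameter $\zeta$ is chosen below. We define $F$ in each cube $R$, rescaled to have side $1$. Write $f=f_R$, $e_R=(e',e'')$ and $x=(x',x'')$ according to the splitting.

\smallskip\noindent\emph{Case 1. $|e'|<\frac12$.} Put $F(x)=(x',\,x''-sf(x)e''/|e''|^2)$. At a point where $\nabla f=e_R$ we have $J_F=1-s$ and $|P(DF)^{-1}|_V=1$.

\smallskip\noindent\emph{Case 2. $|e'|\ge\frac12$.} Choose orthonormal coordinates $x_1,\dots,x_k$ in $V$ with $e'$ pointing along the positive $x_k$-axis. Let $\chi$ be a smooth cutoff supported in $R$ and equal to $1$ on $R^\theta$. Let $S$ be smooth and $1$-periodic, with $|S'|\le1$, and with $|S'|=1$ outside a set of measure $\eta_2$ in each period. Starting from $\Gamma_0(x)=x'$, define $\Gamma_i\colon\R^d\to V$ by
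\[\Gamma_i=\Gamma_{i-1}+\frac s{\mu_i}\,\chi\,S(\mu_ix_i+c_i)\,\mathbf n_{i-1},\qquad i=1,\dots,k-1 .\]
Here $\mathbf n_i(x)\in V$ is the unit vector orthogonal to $\partial_1\Gamma_i,\dots,\partial_{k-1}\Gamma_i$ that is close to the $x_k$-direction. We have
\[D\Gamma_i=D\Gamma_{i-1}+s\chi S'(\mu_ix_i+c_i)\,\mathbf n_{i-1}\otimes dx_i+O(1/\mu_i),\]
with a constant depending only on $d$, $\theta$, $S$ and the earlier frequencies. Choose $\mu_1,\dots,\mu_{k-1}$ successively so that these errors are less than $\eta_2$. By averaging, choose each phase $c_i$ so that $|S'(\mu_ix_i+c_i)|=1$ outside a subset of $R$ of mass $\eta_2\nu(R)$.

Where $\chi=1$ and $|S'|=1$, the $i$-th step adds $s^2$ to the $i$-th diagonal entry of the Gram matrix of the first $k-1$ partial derivatives. It leaves the other entries unchanged, up to $O(\eta_2)$. So the Gram matrix for $\Gamma_{k-1}$ is $\alpha^2I+O(\eta_2)$. Now put
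\[F(x)=(\Gamma(x),x''),\qquad\Gamma=\Gamma_{k-1}+\frac f{|e'|}\big(\alpha\mathbf n_{k-1}-\partial_k\Gamma_{k-1}\big).\]
The bracket is $O(s)$. Choose $\zeta$ so small that the term of $D\Gamma$ in which the bracket is differentiated is less than $\eta_2$. At the points just considered, if $\nabla f=e_R$, then $\partial_k\Gamma=\alpha\mathbf n_{k-1}$ and $\partial_i\Gamma=\partial_i\Gamma_{k-1}$ for $i<k$, up to $O(\eta_2)$. Thus $D\Gamma$ acts on $V$ as $\alpha$ times a rotation, up to $O(\eta_2)$. For such a matrix, $J_F=\alpha^k$ and $|P(DF)^{-1}|_V=1/\alpha$.

\smallskip
In both cases $F-\id$ vanishes outside $R$ and is $Cs$-Lipschitz, and we take $Cs\le\frac14$. The maps $\id+t(F-\id)$ show that $F$ is a move. Outside a set of mass $C\sqrt{\eta_2}$ we have $|\nabla f_R-e_R|\le\sqrt{\eta_2}$, and all the other conditions used above hold. The lemma follows for small $\eta_2$. If $k=d$, only Case~2 occurs.
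\end{proof}

\begin{lemma}\label{lem:folds}
For each integer $N\ge0$ there is $B\ge2$, and then for each $\eta>0$ there is $L$, with the following property. For every distribution $\nu$ on $E\subset\R^d$ there is a $B$-bi-Lipschitz $L$-move $F$ for $E$ which outside a set of $\nu$-measure $\eta$ satisfies
\[J_F\,|(DF)^{-1}|_V^r\le C\alpha^{(k-r)N}\quad\text{for all }0\le r\le q,\]
and also $|DF|\le C\alpha^N$ if $k=d$.
\end{lemma}
\begin{proof}
We may assume $N\ge1$ and $\eta\le1$. We compose $N$ moves from Lemma~\ref{lem:fold}, each with accuracy $\eta/N$. Suppose that the composition $H$ constructed so far is $B'$-bi-Lipschitz. Put $\sigma=1/(3NB'^2)$ and $T(x',x'')=(x',x''/\sigma)$. Take the move given by Lemma~\ref{lem:fold} for the images of $E$ and $\nu$ under $T\circ H$, and conjugate it by $T$ to get $F'$. The conjugation does not change the Jacobian or $|P(DF')^{-1}|_V$, and the latter is at least $\frac23$. But now the $V^\perp$-component of $(DF')^{-1}\xi$ is at most $2\sigma$ for unit vectors $\xi\in V$. Therefore
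\begin{align*}
|(D(F'\circ H))^{-1}|_V&\le|(DH)^{-1}|_V\,|P(DF')^{-1}|_V+2\sigma B'\\
&\le\big(1+\tfrac1N\big)|(DH)^{-1}|_V\,|P(DF')^{-1}|_V .
\end{align*}
The bi-Lipschitz constant grows by at most $2/\sigma$, independently of $\eta$. Multiplying the $N$ estimates gives the cases $r=0$ and $r=q$, which imply the others. If $k=d$, then $T=\id$ and the bound for $|DF|$ follows in the same way.
\end{proof}

\begin{proposition}\label{prop:move}
Assume \eqref{eq:range}. There is $C_0=C_0(d,q)\ge1$ such that for each $A\ge1$ there are $L$ and $\delta>0$ with the following property. For every distribution $\nu$ on $E\subset\X$ with $|E|\le\delta$, there are an $L$-move $F$ for $E$ and a function $\Phi$ with $\int\Phi\,d\nu\le C_0$ such that, $\nu$-a.e.,
\[J_F\,|(DF)^{-1}|^r\le A^{k-r}\Phi\quad\text{for all }0\le r\le q .\]
If $k=d$, then also $|DF|^r\le A^r\Phi$ for these $r$.
\end{proposition}
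\begin{proof}
First let $\X=\R^d$. Take $N$ with $\alpha^N\le A<\alpha^{N+1}$, let $B$ be as in Lemma~\ref{lem:folds}, and put $\beta=(A^qB^{q+d})^{-1}$. If $k=d$, use that lemma with $\eta=\beta$. We can take $\Phi=1/\beta$ on the exceptional set and $\Phi=C$ elsewhere.

Now let $k<d$. We combine Lemma~\ref{lem:folds} with a map whose derivative mostly takes values in $k$-planes. We use the following consequence of \cite[Theorem 2]{Ba}. A Lipschitz map of $\R^d$ that is the identity outside a bounded set, and whose Jacobian is a.e.\ bounded below by a positive constant, is a bi-Lipschitz homeomorphism.

\smallskip\noindent\emph{Step 1. A periodic map.}
Let $0<\kappa<1$. For $z\in[-1,1]^d$ let $\rho(z)$ be the maximum of $\kappa$ and the $(k+1)$-st smallest of the numbers $|z_i|$. Put
\[\pi(z)_i=\min\{1,|z_i|/\rho(z)\}\operatorname{sgn}z_i,\]
and extend $\pi-\id$ periodically. Then $\pi$ is Lipschitz, it is smooth off a closed null set, and $|D\pi|\le C/\rho$. After reordering the coordinates, $D\pi(z)$ is triangular with nonnegative diagonal. Where $\rho>\kappa$, it takes values in a coordinate $k$-plane $V(z)$, which is locally constant.

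Put $\sigma=B^{-2}$ and $\gamma=(1-\sigma)\pi+\sigma\,\id$. Then
\begin{equation}\label{eq:det}
\det\big(I+t(D\gamma-I)\big)\ge\sigma^d\quad\text{for }0\le t\le1 .
\end{equation}
Apply the quoted theorem to $\id+\chi(\gamma-\id)$, with slowly varying cutoffs $\chi$ equal to $1$ on large balls. This shows that $\gamma$ is a bi-Lipschitz homeomorphism. Define a bounded periodic function $\Xi$ by
\[\Xi(\gamma(z))=(1+|D\gamma(z)|)^q/J_\gamma(z).\]
In one period $|\{\rho\le t\}|\le Ct^{k+1}$, and $q<k+1$. So the mean of $\Xi$ is at most $C$, and the set $\gamma(\{\rho=\kappa\})$ contributes at most $C\kappa^{k+1-q}$ to it. We can therefore fix $\kappa$, and a periodic family of disjoint open cubes $c$, finitely many per period, with compact subcubes $c'$, such that:
\begin{itemize}
\item on $\gamma^{-1}(c)$ we have $\rho>\kappa$, $\pi$ is smooth, and $V(z)$ is a fixed plane $V_c$;
\item $\Xi$ varies by at most a factor $2$ on each $c$;
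\item the mean of $\Xi\mathbf 1_Z$ is at most $\beta$, where $Z=\R^d\setminus\bigcup c'$.
\end{itemize}

\noindent\emph{Step 2. The move.}
We use small parameters $\theta$, $\eta$, $\omega$, $\tau$, chosen in this order. Let $O$ be an open hull of $E$. Take the cubes $R\in\W(O^\tau)$ with $\varepsilon=\frac14$, in a lattice for which $\sum\nu(R\setminus R^\theta)\le C\theta$. In each $R$ use a copy of the periodic data, scaled by $\omega\ell(R)$ and translated. We keep the same notation for it. By averaging, choose the translation so that
\begin{equation}\label{eq:avg}
\int_R\Xi\,(1+\beta^{-1}\mathbf 1_Z)\,d\nu\le C\nu(R).
\end{equation}
In $R$ put $g=\id+\chi(\gamma-\id)$, where $\chi$ is a standard cutoff equal to $1$ on $R^{\theta/2}$ and to $0$ off $R^{\theta/4}$. For small $\omega$, \eqref{eq:det} shows that $\id+t(g-\id)$ has Jacobian at least $\sigma^d/2$. So these maps are bi-Lipschitz, with a constant depending only on $d$, $\sigma$ and $\kappa$. Also $g^{-1}=\gamma^{-1}$ on $R^\theta$ and on the cubes $c$ that meet $R^\theta$.

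For each such $c$ with $\nu(c')>0$, apply Lemma~\ref{lem:folds} to $E\cap c'$, the normalized restriction of $\nu$, and the plane $V_c$. By \eqref{eq:sparse}, the resulting move is supported in $c$ if $\tau$ is small. Glue these moves to a $B$-bi-Lipschitz map $H$. Then $F=g^{-1}\circ H$ is an $L$-move for $E$, with $L$ depending only on $d$, $q$ and $A$.

\smallskip\noindent\emph{Step 3. The estimate.}
Let $x\in R^\theta$. Then $(DF)^{-1}=(DH)^{-1}D\gamma$ and $J_F=J_H/J_\gamma$, where $D\gamma$ and $J_\gamma$ are evaluated at $\gamma^{-1}(H(x))$. Moreover $\Xi(H(x))\le2\Xi(x)$. This always gives
\[J_F|(DF)^{-1}|^r\le2B^{q+d}\,\Xi(x)\le2\beta^{-1}A^{k-r}\,\Xi(x).\]
If $x\in c'$, then $D\gamma-\sigma I$ takes values in $V_c$, and $\sigma B=1/B\le|(DH)^{-1}|_{V_c}$. Hence
\[|(DF)^{-1}|\le2\,|(DH)^{-1}|_{V_c}(1+|D\gamma|).\]
So if $x$ is not exceptional for Lemma~\ref{lem:folds}, then $J_F|(DF)^{-1}|^r\le CA^{k-r}\Xi(x)$.

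We may thus take $\Phi=C\Xi$ at the latter points and $\Phi=2\beta^{-1}\Xi$ at the other points of $R^\theta$. On $R\setminus R^\theta$ we take for $\Phi$ a constant depending only on $d,q,A,B,\kappa$. By \eqref{eq:avg}, $\int\Phi\,d\nu\le C$ once $\theta$ and $\eta$ are small.

\smallskip\noindent\emph{Step 4. Spheres and hyperbolic space.}
Cover $\X$ by balls $B(x_i,\rho_0)$ such that the balls $B(x_i,3\rho_0)$ have bounded overlap and carry $2$-bi-Lipschitz charts. Let $0<t<\rho_0$. By averaging, choose radii $\rho_i\in(\rho_0,2\rho_0)$ so that the $t$-neighborhood $Z'$ of the union of the spheres $\partial B(x_i,\rho_i)$ has $\nu(Z')\le Ct$. Assign each point of $E\setminus Z'$ to the first ball $B(x_i,\rho_i)$ containing it. The resulting pieces have mutual distances at least $2t$.

Apply the Euclidean result to each piece in its chart. If $\delta$ is small in terms of $t$ and $A$, the supports stay in the charts and are disjoint, so the moves can be glued. The charts change the estimates only by a factor $C$. On $Z'$ we can take for $\Phi$ a constant independent of $t$, and a small $t$ finishes the proof.
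\end{proof}

For a weight $w\ge0$ and a bi-Lipschitz homeomorphism $F$, put
\[F_*w=(w\circ F^{-1})\,|D(F^{-1})|.\]
If $|Du|\le w$, then $|D(u\circ F^{-1})|\le F_*w$. Also $(F'\circ F)_*w\le F'_*F_*w$, and
\[\int(F_*w)^r=\int w^rJ_F|(DF)^{-1}|^r .\]

\begin{lemma}\label{lem:step}
Assume \eqref{eq:range} and let $k<p_0<p<q$. There are $\Lambda>1$, $L$ and $\delta>0$ with the following property. Let $0<|E|\le\delta$, let $a\in L^q$ and $b\in L^p$ be weights vanishing outside $E$, and let $\mu$ be a finite absolutely continuous measure on $E$. Then there is an $L$-move $F$ for $E$, with support $U$, such that
\[|U\cup E|\le\tfrac12\Lambda^p|E|,\qquad\int(F_*a)^q\le\tfrac12\Lambda^{p-q}\int a^q,\qquad\int(F_*b)^p\le\int b^p .\]
If $k=d$, then also $\int|DF|^{p_0}d\mu\le\frac12\Lambda^p\mu(E)$.
\end{lemma}
\begin{proof}
Fix $A$ with $4C_0A^{p_0}\le\frac12A^p$. Apply Proposition~\ref{prop:move} to the average of the normalizations of $\mathbf 1_Edx$, $a^qdx$, $b^pdx$ and $\mu$, omitting any that vanish. We get an $L_1$-move $F$ that multiplies $|E|$, $\int a^q$ and $\int b^p$ by at most $\frac12A^p$, $\frac12A^{p-q}$ and $\frac12$, respectively. If $k=d$, it also satisfies $\int|DF|^{p_0}d\mu\le\frac12A^p\mu(E)$.

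Repeat this $N$ times. After each move $F$, replace the data by $F(E)$, $F_*a$, $F_*b$ and the image of $|DF|^{p_0}\mu$ under $F$. Put $\Lambda=A^N$. The union of $E$ and all the supports has measure at most $(1+2L_1)2^{-N}\Lambda^p|E|$. So it suffices to take $2^N\ge2(1+2L_1)$, and then $\delta$ small enough for all $N$ applications.
\end{proof}

\section{The $n$-dimensional extension}
We now apply Lemma~\ref{lem:step} to the superlevel sets of a weight, starting with the highest level. We keep its assumptions and its constants $\Lambda$, $L$, $\delta$.

\begin{lemma}\label{lem:levels}
Let $w\in L^p(\X)$ be a weight, $\lambda>0$ and $\omega=\int_{\{w>\lambda\}}w^p$. Suppose that $2\lambda^{-p}\omega\le\delta$, and put $\lambda_j=\Lambda^j\lambda$. For each $J\ge1$ there are sets $\Omega_0\supset\dots\supset\Omega_J$, maps $G_j=F_j\circ\dots\circ F_{J-1}$ with $G_J=\id$, and weights $a_j,b_j$ with $(G_j)_*w\le a_j+b_j$, such that:
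\begin{enumerate}[\upshape(1)]
\item $F_j$ is an $L$-move for $\Omega_{j+1}$ or the identity, and $|\Omega_j|\le2\omega\lambda_j^{-p}$;
\item outside $\Omega_j$ we have $G_j=\id$, $a_j=w\le\lambda_j$ and $b_j=0$;
\item $\sum_{j}\lambda_j^{p-q}\int_{\Omega_j}a_j^q\le C\omega$ and $\int b_j^p\le\int_{\{w>\lambda_J\}}w^p$;
\item if $k=d$, then $\int_{\Omega_j}|DG_j|^{p_0}\le C\omega\lambda_j^{-p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Omega_J=\{w>\lambda_J\}$, $b_J=w\mathbf 1_{\Omega_J}$ and $a_J=w-b_J$. Given the objects with index $j+1$, apply Lemma~\ref{lem:step} with $E=\Omega_{j+1}$, $a=a_{j+1}\mathbf 1_E$ and $b=b_{j+1}$. For $\mu$ take the image of $|DG_{j+1}|^{p_0}\mathbf 1_Edx$ under $G_{j+1}$. This gives $F_j$ with support $U_j$; if $|E|=0$ we take $F_j=\id$. Put
\[\Omega_j=U_j\cup\Omega_{j+1}\cup\{w>\lambda_j\},\qquad a_j=(F_j)_*a_{j+1},\qquad b_j=(F_j)_*b_{j+1}.\]
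Then (2) and the estimate for $b_j$ hold, and $F_j$ and $G_j$ map $\Omega_j$ onto itself.

The numbers $x_j=\lambda_j^p|\Omega_j|$ satisfy
\[x_j\le\tfrac12x_{j+1}+\lambda_j^p|\{w>\lambda_j\}|.\]
The last terms are at most $\omega$ and have sum at most $C\omega$. So $x_j\le2\omega$ and $\sum x_j\le C\omega$. This proves (1) and justifies each application of Lemma~\ref{lem:step}.

On $\Omega_j\setminus\Omega_{j+1}$ we have $a_{j+1}\le\lambda_{j+1}$ and $G_{j+1}=\id$, and $F_j$ is $L$-bi-Lipschitz. Hence the numbers
\[y_j=\lambda_j^{p-q}\int_{\Omega_j}a_j^q,\qquad z_j=\lambda_j^p\int_{\Omega_j}|DG_j|^{p_0}\]
satisfy $y_j\le\frac12y_{j+1}+Cx_j$ and, if $k=d$, $z_j\le\frac12z_{j+1}+Cx_j$. Since $y_J=0$ and $z_J=x_J$, we obtain (3) and (4).
\end{proof}

Adding the displacements of $F_j,F_{j+1},\dots$ gives
\begin{equation}\label{eq:disp}
\dist(G_j(x),x)\le C(\omega\lambda_j^{-p})^{1/d}.
\end{equation}
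Since $G_0^{-1}=G_i^{-1}\circ(F_0\circ\dots\circ F_{i-1})^{-1}$, it follows that for every $i$, and independently of $J$,
\begin{equation}\label{eq:modulus}
\dist\big(G_0^{-1}(x),G_0^{-1}(y)\big)\le L^i\dist(x,y)+C(\omega\lambda_i^{-p})^{1/d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Take $\X=\Sp$, $k=d=m$, $q=p+p/m$ and $p_0=(m+p)/2$. Apply Lemma~\ref{lem:levels} to $w=|D\varphi|/\|D\varphi\|_p$, with a fixed $\lambda$ such that $2\lambda^{-p}\le\delta$. Thus $\omega\le1$. Put $t_j=\frac12\Lambda^{-jp/m}$. The choice of $q$ gives
\begin{equation}\label{eq:times}
t_j=C\lambda_j^{p-q},\qquad|\Omega_j|^{1/m}\le Ct_j .
\end{equation}

\noindent\emph{Step 1. An isotopy for each $J$.}
Let $G^t=\id$ for $t\le t_J$ and $G^t=G_0$ for $t\ge t_0$. For $t_{j+1}\le t\le t_j$ let $G^t=F_j^t\circ G_{j+1}$, where $F_j^t$ runs through the isotopy of the move $F_j$, reparametrized affinely. By \eqref{eq:times}, $F^t_j$ has speed at most $C$. So $(x,t)\mapsto(F_j^t(x),t)$ is $C$-bi-Lipschitz on this slab.

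Define $U_J(x,t)=\varphi((G^t)^{-1}(x))$ on $\Sp\times[0,1]$. On the slab it equals $\varphi\circ G_{j+1}^{-1}$, precomposed with the inverse of that bi-Lipschitz map. Hence $|DU_J|\le\|D\varphi\|_p(A_J+B_J)$, where
\[\int B_J^p\le C\int_{\{w>\lambda_J\}}w^p\to0\quad\text{as }J\to\infty,\]
and, by \eqref{eq:times} and Lemma~\ref{lem:levels},
\[\int A_J^q\le C\sum_{j=0}^Jt_j\int_\Sp a_j^q\le C\sum_{j=0}^J\lambda_j^{p-q}\Big(\int_{\Omega_j}a_j^q+\int_{\{w\le\lambda_j\}}w^q\Big)\le C .\]
In the last step we used that $\sum_{\lambda_j\ge w}\lambda_j^{p-q}w^q\le Cw^p$.

\smallskip\noindent\emph{Step 2. The limit is a homeomorphism.}
By Lemma~\ref{lem:levels}(4), the maps $G^t$ are bounded in $W^{1,p_0}$ uniformly in $t$ and $J$, and $p_0>m$. They also move with speed at most $C$. So the homeomorphisms $(x,t)\mapsto(G^t(x),t)$ are equicontinuous in $J$.

Their inverses are equicontinuous too. Indeed, fix $i\le J$. For $t\le t_i$, the map $(G^t)^{-1}$ is within $Ct_i$ of the identity by \eqref{eq:disp}. For $t\ge t_i$, it is the composition of $G_i^{-1}$, which is within $Ct_i$ of the identity, with a map that is $C^i$-Lipschitz in $(x,t)$.

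Along a subsequence, both families converge uniformly. The limit of the inverses is a homeomorphism $(x,t)\mapsto(g_t(x),t)$ of $\Sp\times[0,1]$, with $g_0=\id$ and with $g_t$ independent of $t$ for $t\ge\frac12$. The maps $U_J$ converge uniformly to $U(x,t)=\varphi(g_t(x))$. By Step~1 and weak compactness, $\|DU\|_q\le C\|D\varphi\|_p$.

\smallskip\noindent\emph{Step 3. The extension.}
Put $h(rx)=rU(x,1-r)$ for $x\in\Sp$ and $0\le r\le1$. This is a homeomorphism of $\overline\B$ extending $\varphi$. For $r\le\frac12$ it is the radial extension of a $W^{1,q}$ map. Thus $\|Dh\|_q\le C(1+\|D\varphi\|_p)$. Finally $\|D\varphi\|_p\ge1/C$ by Morrey's inequality, since $\varphi$ is onto.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $h$ be the extension of $\psi^{-1}$ just constructed, and $f=h^{-1}$. Then $f(ry)=r\,g_{1-r}^{-1}(\psi(y))$. Each $g_t^{-1}$ lies in $W^{1,p_0}$ with $p_0>m$, so it preserves null sets. So does $\psi$, because its inverse has nonzero Jacobian a.e. By Fubini's theorem $f$ preserves null sets. As $h\in W^{1,q}$ with $q>n$, the image under $h$ of $\{J_h=0\}$ is null, and hence $J_h>0$ a.e. By \cite{CHM}, the inverse of a $W^{1,n-1}$-homeomorphism of finite distortion is in $W^{1,1}_{\rm loc}$ and has finite distortion. Now $K_I(y)=|Dh(f(y))|^nJ_f(y)$ a.e., so $\int_\B K_I\le\int_\B|Dh|^n<\infty$.
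\end{proof}

\section{Injectivity for small exponents}
For $k<d$ we do not have part (4) of Lemma~\ref{lem:levels}, and a limit as $J\to\infty$ might fail to be injective. We therefore stop at a finite $J$ and start again at a much higher level.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The radial extension $u$ of $\varphi$ settles the case $q\le p$. So let $k<p<q<q'<k+1$, where $k=\lfloor p\rfloor$. Give $\B$ the hyperbolic metric $|dx|/t(x)$, where $t(x)=(1-|x|^2)/2$, so that $\X=\mathbb H^n$ and $k<d=n$. Put $w_1=t^{n/q}|Du|$, with the Euclidean norm of $Du$. Then
\[\int_\X w_1^p=\int_\B t^{\,np/q-n}|Du|^p\,dx<\infty,\]
because $q<\frac{np}{n-1}$. Below, integrals and distances are hyperbolic unless stated otherwise. For a weight $w$ and a level $\lambda$ write
\[S(w,\lambda)=\int\min\{w,\lambda\}^q,\qquad T(w,\lambda)=\lambda^{q-p}\int_{\{w>\lambda\}}w^p .\]

\noindent\emph{Step 1. One stage.}
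Suppose that $2\lambda^{-q}T(w,\lambda)\le\delta$. Apply Lemma~\ref{lem:levels} with the exponent $q'$ in place of $q$, and put $w'=(G_0)_*w$. By the lemma and H\"older's inequality,
\[\int_{\Omega_0}a_0^{q'}\le C\lambda^{q'-q}T(w,\lambda),\qquad\int_{\Omega_0}a_0^q\le CT(w,\lambda).\]
We have $w'\le a_0+b_0$ on $\Omega_0$ and $w'=w\le\lambda$ elsewhere. Hence, for $\lambda'>\lambda$,
\begin{align*}
T(w',\lambda')&\le C(\lambda/\lambda')^{q'-q}\,T(w,\lambda)+C\lambda'^{\,q-p}\int b_0^p,\\
S(w',\lambda')&\le S(w,\lambda)+CT(w,\lambda)+C\lambda'^{\,q-p}\int b_0^p .
\end{align*}
Here $\int b_0^p\to0$ as $J\to\infty$. By \eqref{eq:disp}, $G_0$ moves points by at most $C(\lambda^{-q}T(w,\lambda))^{1/n}$. By \eqref{eq:modulus}, $G_0^{-1}$ has a modulus of continuity independent of $J$.

\smallskip\noindent\emph{Step 2. Iteration.}
We construct levels $\lambda^{(i)}\to\infty$ and bi-Lipschitz maps $H_i$. Put $w_{i+1}=(H_i)_*w_i$ and $g_i=H_1^{-1}\circ\dots\circ H_i^{-1}$, with $g_0=\id$. Start with $\lambda^{(1)}$ so large that Step~1 applies to $w_1$.

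Given $w_i$, $\lambda^{(i)}$ and $g_{i-1}$, the map $H_i$ will be the map $G_0$ of Step~1 for some $J$. Before choosing $J$, we already know a modulus of continuity for $g_i=g_{i-1}\circ H_i^{-1}$. Choose $\lambda^{(i+1)}\ge2\lambda^{(i)}$ so large that:
\begin{itemize}
\item $2(\lambda^{(i+1)})^{-q}\le\delta$, and the first term in the estimate for $T$ is at most $2^{-i-1}$;
\item precomposition with any map of displacement at most $C(\lambda^{(i+1)})^{-q/n}$ changes $g_i$ by at most $2^{-i}$.
\end{itemize}
Then choose $J$ so large that the terms containing $b_0$ are at most $2^{-i-1}$. This gives
\[T(w_{i+1},\lambda^{(i+1)})\le2^{-i},\qquad\sup_iS(w_i,\lambda^{(i)})<\infty .\]

The maps $g_i$ converge uniformly by the second condition. Their inverses $H_i\circ\dots\circ H_1$ converge uniformly because the displacements of the $H_i$ are summable. So $g=\lim g_i$ is a homeomorphism of $\B$, and all the $g_i$ lie within a fixed hyperbolic distance of the identity. In particular $g$ extends by the identity on $\Sp$, and $h=u\circ g$ is a homeomorphism of $\overline\B$ extending $\varphi$.

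\smallskip\noindent\emph{Step 3. The energy.}
Since $t\circ g_i$ is comparable to $t$ uniformly in $i$, the Euclidean derivatives satisfy
\[|D(u\circ g_i)|\le C'\,t^{-n/q}\,w_{i+1},\]
with $C'$ independent of $i$. Split $w_{i+1}$ at the level $\lambda^{(i+1)}$. The lower part is bounded in $L^q(\X)$, so its product with $t^{-n/q}$ is bounded in the Euclidean space $L^q(\B)$. The upper part tends to $0$ in $L^p(\X)$, so its product with $t^{-n/q}$ tends to $0$ in $L^p_{\rm loc}(\B)$. As $u\circ g_i\to h$ locally uniformly, weak compactness gives $h\in W^{1,q}(\B,\R^n)$.
\end{proof}

\end{document}
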